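# Gradient noise and the Neumann problem on polyhedral and Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove maximal regularity in Sobolev spaces with mixed weights for the stochastic heat equation with gradient noise and Neumann boundary condition on non-convex Lipschitz polyhedra of any dimension. Apart from stochastic parabolicity, no smallness of the noise is required. The noise changes the corner singularities: at a re-entrant edge of angle $\kappa\le 3\pi/2$ the critical weight parameter is $p-\pi/\kappa$ rather than the classical $p(1-\pi/\kappa)$. On an L-shaped domain this lowers the critical integrability of the gradient from $6$ to $8/3$. We also show that on Lipschitz domains the gradient estimate can fail for every $p>2$, so the Jerison–Kenig range does not survive gradient noise.

**Contents.** 1 Introduction · 2 Preliminaries · 3 Synchronous couplings on angular domains · 4 The Neumann problem in $\mathbb H^n_{p,\Theta,\theta}(\mathcal O)$ · 5 The Neumann problem on Lipschitz domains · A Interior estimates · References

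## 1 Introduction

This paper is concerned with the spatial regularity of solutions to the stochastic Neumann problem

$$
du=\big(\tfrac12\Delta u+\operatorname{div}F+f\big)dt+\sum_k(\sigma^k\cdot\nabla u+g^k)\,dW^k\ \text{ on }\mathcal O,\qquad \big(\tfrac12\nabla u+F\big)\cdot\nu=0\ \text{ on }\partial\mathcal O, \tag{1.1}
$$

on bounded domains $\mathcal O\subset\mathbb R^d$, $d\ge2$, with re-entrant corners or edges. The $W^k$ are independent Wiener processes and $\nu$ is the inner normal. The vectors $\sigma^k$ are predictable processes that do not depend on $x$. They satisfy the stochastic parabolicity condition

$$
\sum_k|\sigma^k\cdot\xi|^2\le(1-\delta)|\xi|^2,\qquad \xi\in\mathbb R^d, \tag{1.2}
$$

for some $\delta\in(0,1)$. We work in the Sobolev spaces with mixed weights analysed by Cioica-Licht, Schneider and Weimar [CSW24]. The weight is

$$
w:=\rho_\circ^{\theta-2}\,(\rho/\rho_\circ)^{\Theta-2}, \tag{1.3}
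$$

where $\rho$ is the distance to the boundary and $\rho_\circ$ the distance to the re-entrant edges.

On every non-convex Lipschitz polyhedron and for every $p>2$ we prove maximal regularity for a non-empty range of weights that does not depend on the noise (Theorem 4.1). If the largest dihedral angle $\kappa$ is at most $3\pi/2$, the lower bound for $\theta$ is

$$
\theta>p-\frac\pi\kappa, \tag{1.4}
$$

and it cannot be lowered. In the unweighted case, the $L_p$-estimate for $\nabla u$ holds for all noises if $2<p<2+\pi/\kappa$, and fails for a constant noise coefficient if $p>2+\pi/\kappa$. On general Lipschitz domains no such range is left. For every $p>2$ we construct a planar Lipschitz domain and an equation with constant coefficients whose solution with initial value $x_1$ satisfies $\mathbb E\|\nabla u(t)\|_{L_p}^p=\infty$ for all $t>0$ (Theorem 5.1).

These results should be compared with what is known in three neighbouring situations.

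* *Equations without gradient noise.* At an angle $\kappa$ the leading singular function of the Laplacian is homogeneous of degree $\pi/\kappa$ [Kon67, Gri85]. This leads to the condition $\theta>p(1-\pi/\kappa)$, or $p<2/(1-\pi/\kappa)$ without weights. The same exponent governs the Dirichlet problem for the stochastic heat equation in spaces with mixed weights [CKL19, Cio20, KLS22], as well as the Poisson equation and the $H^\infty$-calculus in these spaces [CSW24, CLW25]. On all Lipschitz domains the Poisson equation is well posed in $W^1_p$ for $2\le p\le3$. See [JK95] for the Dirichlet and [FMM98, Zan00] for the Neumann problem.

* *Gradient noise and the Dirichlet condition.* A weighted theory is available on half spaces [KL99] and, for a narrow range of weights, on non-smooth domains [Kim14]. Here the noise reduces the regularity even at a flat boundary [Kry03]; see also [Ger19].

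* *Gradient noise and the Neumann condition.* A weighted theory on the half space was recently developed by Kim and Ryu [KR26]. It uses that the normal derivative solves a Dirichlet problem, which has no counterpart at a corner. Perturbation arguments for equations with gradient noise, such as those in [BV23] and [Agr24, Appendix A], reach only exponents close to $2$, depending on $\delta$.

To our knowledge, no $L_p$-theory has been available for (1.1) at a re-entrant corner when the gradient noise is not small. In particular, it was not known whether the classical exponents remain the right ones.

The reason for (1.4) is as follows. A solution of the homogeneous equation is a conditional expectation of a functional of reflected Brownian motion. Two reflected Brownian motions with the same driving path cannot move apart where the domain is convex, but a re-entrant edge can separate them. If they start at distance $r$ from the edge, they reach distance one from each other with probability of order $r^{\pi/\kappa}$. Without gradient noise this event is averaged out, and the oscillation of $u$ at scale $r$ is of order $r^{\pi/\kappa}$. With strong noise the oscillation is, roughly, of order one with probability $r^{\pi/\kappa}$. Its $p$-th moment is then close to $r^{\pi/\kappa}$ instead of $r^{p\pi/\kappa}$.

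Several tools come from earlier work. Conditional Feynman–Kac formulas originate in filtering theory [Par79]; see also [LR02]. The monotonicity of synchronous couplings above graphs with Lipschitz constant one goes back to [BaBu99]; see also [AB04, BBC05]. Their contraction by successive reflections is studied in [BCJ06].

Section 2 fixes the setting and relates (1.1) to reflected Brownian motion. Section 3 estimates the separation probability in an angle. The results on polyhedra and on Lipschitz domains are stated and proved in Sections 4 and 5.

#### Notation

We fix $T<\infty$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ that satisfies the usual conditions and carries the $W^k$. Open balls are denoted by $B(x,r)$, and $B_r:=B(0,r)$. We write $a\lesssim b$ if $a\le Cb$ with a constant that depends only on the domain, $T$, $\delta$ and the fixed exponents, and $a\sim b$ if also $b\lesssim a$. The symbol $|\cdot|$ is also used for the norm of $\ell_2$. We put $G:=|f|+|F|+|g|$ and, for a weight $\psi$,

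$$
\|v\|_\psi:=\Big(\mathbb E\int_0^T\!\!\int_{\mathcal O}|v|^p\psi\,dx\,dt\Big)^{1/p}.
$$

## 2 Preliminaries

This section contains the geometric facts that we need, the notion of solution, and the probabilistic representation on which the proofs rest.

### 2.1 Polyhedral domains and mixed weights

A *Lipschitz polyhedron* is a bounded Lipschitz domain whose closure is a finite simplicial complex. Let $\mathcal O$ be a non-convex Lipschitz polyhedron. By scaling we assume $\operatorname{diam}\mathcal O\le1$.

Let $\Sigma$ be the set of points at which $\overline{\mathcal O}$ is not locally convex. It is a union of closed faces of dimension at most $d-2$. Those of dimension $d-2$ are the *re-entrant edges* (corners, if $d=2$). Each has an interior angle $\kappa\in(\pi,2\pi)$. Let $\Sigma_\bullet$ be the union of the faces in $\Sigma$ of dimension at most $d-3$. We write $\rho\le\rho_\circ\le\rho_\bullet$ for the distances to $\partial\mathcal O\supset\Sigma\supset\Sigma_\bullet$, with $\rho_\bullet=\infty$ if $d=2$. The model for an edge is the angular domain

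$$
\mathcal D_\kappa:=\{x\in\mathbb R^2:\ x_2>-L|x_1|\},\qquad \kappa=\pi+2\arctan L,\quad L>0.
$$

We use two standard facts, the first of which is the Tietze–Nakajima theorem.

* **[G1]** If $r<\rho_\circ(x)$, every component of $\overline{\mathcal O}\cap\overline{B(x,r)}$ is convex.
* **[G2]** There is $c_0\in(0,1)$ such that, for $z\in\Sigma\setminus\Sigma_\bullet$, the domain coincides in $B(z,c_0(\rho_\bullet(z)\wedge1))$ with a rigid image of some $\mathcal D_\kappa\times\mathbb R^{d-2}$.

**Definition 2.1.** Let $n\in\mathbb N_0$, $2<p<\infty$, $\Theta,\theta\in\mathbb R$, and let $w$ be given by (1.3). The space $\mathbb H^n_{p,\Theta,\theta}(\mathcal O)$ consists of the predictable processes $v$, with values in $\mathbb R$, $\mathbb R^d$ or $\ell_2$, for which

$$
\|v\|_{\mathbb H^n_{p,\Theta,\theta}}:=\sum_{j=0}^n\|\rho^jD^jv\|_w<\infty.
$$

Given a scale $r\in(0,1]$, we write $\hat\rho:=(\rho/r)\wedge1$, and likewise $\hat\rho_\circ$ and $\hat\rho_\bullet$.

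**Lemma 2.2.** *If $a>-1$, $a+b>-2$ and $a+b+c>-3$, then*

$$
\int_{B(x,r)\cap\mathcal O}\hat\rho^{\,a}\hat\rho_\circ^{\,b}\hat\rho_\bullet^{\,c}\,dy\lesssim r^d,\qquad x\in\mathbb R^d,\ 0<r\le1.
$$

*Proof.* Let $s_0\le s_1\le s_2\le1$ be dyadic. The part of $B(x,r)$ where $\hat\rho_\bullet\le s_2$ is covered by $Cs_2^{3-d}$ balls of radius $s_2r$. In each of them, the set $\{\hat\rho_\circ\le s_1\}$ is covered by $C(s_2/s_1)^{d-2}$ balls of radius $s_1r$. In each of those, $\{\hat\rho\le s_0\}$ has measure at most $Cs_0s_1^{d-1}r^d$. Hence the integral is at most $Cr^d\sum s_0^{a+1}s_1^{b+1}s_2^{c+1}$, and this sum converges. ∎

### 2.2 Variational solutions

Solutions are understood in the variational sense. That is, $u$ is a continuous adapted $L_2(\mathcal O)$-valued process in $L_2(\Omega\times(0,T);H^1(\mathcal O))$, and for all $\varphi\in H^1(\mathcal O)$,

$$
d(u,\varphi)=\big[-(\tfrac12\nabla u+F,\nabla\varphi)+(f,\varphi)\big]dt+\sum_k(\sigma^k\cdot\nabla u+g^k,\varphi)\,dW^k.
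$$

For square integrable data there is a unique solution, and it obeys the energy estimate. Itô's formula applies to $\int\phi(u)\psi\,dx$ if $\phi\in C^2$ has a bounded second derivative and $\psi$ is Lipschitz. See [Par79, Par21] for these facts.

If $\Theta<1+p/2$ and $\theta<p$, then $w^{-2/(p-2)}$ is integrable by Lemma 2.2. By Hölder's inequality, data in $\mathbb H^0_{p,\Theta,\theta}(\mathcal O)$ are then square integrable.

We write $S(t,s)\xi$ for the solution with $G=0$ and $\mathcal F_s$-measurable value $\xi$ at time $s$. For $t>s$ it is smooth in $\mathcal O$ by Lemma A.1. For $u=S(\cdot,0)\xi$ we put

$$
\Phi(t,x,y):=\mathbb E|u(t,x)-u(t,y)|^p.
$$

### 2.3 Reflected Brownian motion

Reflected Brownian motion in a bounded Lipschitz domain is the diffusion associated with the form $\frac12\int|\nabla v|^2dx$ on $H^1$. By [BH90, BH91] it solves the Skorokhod equation

$$
X^x_t=x+\beta_t+\int_0^t\nu(X^x_s)\,d\Lambda^x_s, \tag{2.1}
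$$

where $\beta$ is a Brownian motion and $\Lambda^x$ the boundary local time. We call the last term the *push*. For $0<t\le1$ and $a>0$, the transition density and the paths satisfy

$$
\mathsf p_t(x,y)\lesssim t^{-d/2}e^{-c|x-y|^2/t},\qquad \mathbb P\Big(\sup_{s\le t}|X^x_s-x|>a\Big)\lesssim e^{-ca^2/t}. \tag{2.2}
$$

All domains in this paper have the following property. Outside finitely many faces of dimension at most $d-2$, the boundary is locally a hyperplane or, for $d=2$, a graph with Lipschitz constant less than one.

The exceptional faces have capacity zero and are never hit. Near a hyperplane, (2.1) is solved by Skorokhod's explicit formula. Above a planar graph with Lipschitz constant less than one, (2.1) has a pathwise unique strong solution [BBC05, BB06]. By localization, $X^x$ is therefore a measurable function of $x$ and $\beta$.

The pair $(X^x,X^y)$ driven by the same $\beta$ is the *synchronous coupling*. It is a strong Markov process, and its components stay together once they meet. The same construction applies in $\mathcal D_\kappa$.

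**Lemma 2.3.** *Let $\mathcal O$ be a bounded domain as above, let $u=S(\cdot,0)\xi$, and let $x,y\in\mathcal O$.*

(i) *Let $\sigma=(\sigma^1,\sigma^2,\dots)$ be constant, and let $\xi$ be bounded and deterministic. Fix $t>0$, take an independent Brownian motion $\widetilde W$ in $\mathbb R^d$, and drive (2.1) by*

$$
\beta_s:=\sum_k\sigma^k(W^k_t-W^k_{t-s})+(I-\sigma\sigma^*)^{1/2}\widetilde W_s,\qquad 0\le s\le t.
$$

*Then $u(t,x)=\mathbb E[\xi(X^x_t)\mid W]$.*

(ii) *Let $\sigma$ be predictable with (1.2), and let $\xi\in L_p(\Omega\times\mathcal O)$. Then, for $0<s<t$,*

$$
\mathbb E|u(t,x)|^p\le\int_{\mathcal O}\mathsf p_t(x,z)\,\mathbb E|\xi(z)|^p\,dz,\qquad \Phi(t,x,y)\le\mathbb E\,\Phi(t-s,X^x_s,X^y_s). \tag{2.3}
$$

*Proof.* (i) Let $\varphi^k$ be deterministic step functions, almost all of them zero. Let $\mathcal E$ be the stochastic exponential of $\sum_k\int\varphi^kdW^k$ at time $t$, and put $b:=\sum_k\varphi^k\sigma^k$. By Itô's product rule, $v(s):=\mathbb E[u(s)\mathcal E]$ is the variational solution of the Neumann problem

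$$
\partial_sv=\tfrac12\Delta v+b(s)\cdot\nabla v,\qquad v(0)=\xi.
$$

For constant $b$ this is the heat equation of the form $\frac12\int|\nabla v|^2e^{2b\cdot x}dx$ on $L_2(e^{2b\cdot x}dx)$. Its diffusion is the Girsanov transform of (2.1) that gives $\beta$ the drift $b$ [FOT11, Section 6.3]. Under $\mathcal E\,d\mathbb P$ our $\beta$ has the drift $b(t-s)$ at time $s$. Hence $v(t,x)=\mathbb E[\xi(X_t^x)\mathcal E]$. The claim follows because the variables $\mathcal E$ are total among the square integrable functionals of $W|_{[0,t]}$.

(ii) In the situation of (i), Jensen's inequality gives

$$
\mathbb E|u(t,x)|^p\le\mathbb E|\xi(X_t^x)|^p,\qquad \Phi(t,x,y)\le\mathbb E|\xi(X_t^x)-\xi(X_t^y)|^p.
$$

By conditioning, these bounds hold on any time interval on which $\sigma$ is constant in time, if $\sigma$ and the initial datum are measurable at its left endpoint and take finitely many values. Since $X^x_t$ and $X^y_t$ have bounded densities, they extend to initial data in $L_p$. The law of the coupling does not depend on $\sigma$. So the Markov property gives (2.3) for simple predictable $\sigma$.

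Approximate a general $\sigma$ in measure by simple processes that satisfy (1.2), keeping the datum at the initial time of the interval fixed. The solutions converge in $L_2(\Omega\times\mathcal O)$ by the energy estimate. By Lemma A.1(ii) they then converge in $L_2(\Omega)$ at each interior point. Fatou's lemma completes the proof. ∎

## 3 Synchronous couplings on angular domains

In this section $(X,Y)=(X^x,X^y)$ is the synchronous coupling in $\mathcal D_\kappa$, unless stated otherwise. We put $Z:=X-Y$ and $\lambda:=\pi/\kappa\in(\frac12,1)$. Constants depend only on $\kappa$.

To *steer* along a polygonal path means to restrict to the event that $\beta$ stays within a small distance $\eta$ of that path, traversed in unit time. By the Cameron–Martin theorem, the probability of this event is bounded below in terms of $\eta$ and an upper bound for the length of the path.

### 3.1 Basic properties

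Write $x=|x|(\sin\varphi,\cos\varphi)$ with $|\varphi|\le\kappa/2$, and let

$$
h(x):=|x|^\lambda\sin(\lambda\varphi),\qquad\text{so that}\qquad \nabla h=\lambda|x|^{\lambda-1}\big(\cos((1-\lambda)\varphi),-\sin((1-\lambda)\varphi)\big). \tag{3.1}
$$

The functions $h$ and $\log|x|$ are harmonic and satisfy the Neumann condition. Hence $h(X)$ and $\log|X|$ are local martingales. We call $t$ a *time of growth* if there is no $\epsilon>0$ such that $|Z|$ is non-increasing on $[t,t+\epsilon]$.

**Lemma 3.1.** (i) *If the coordinates of $\beta$ satisfy $|\beta^{(1)}|\le\eta$ and $\beta^{(2)}\ge-\eta$ on $[0,t]$, then $|X-x-\beta|\lesssim\eta$ on $[0,t]$.*

(ii) *There is $C_0$ such that, at every time of growth,*

$$
|X|+|Y|\le C_0|Z|\qquad\text{and}\qquad |Z|^\lambda\le C_0|h(X)-h(Y)|.
$$

*Proof.* (i) The normals are multiples of $(\pm L,1)$, so every push increases both $|X^{(1)}|$ and $X^{(2)}$. If $|x_1|>\eta$, then $X^{(1)}$ keeps its sign, only one side is met, and Skorokhod's formula gives the claim. Otherwise $x_2\ge-L\eta$. Since $X^{(2)}\le0$ on the boundary, the vertical push is at most $(L+1)\eta$. The horizontal push is at most $L$ times as large.

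(ii) We have $d|Z|^2=2Z\cdot\nu(X)\,d\Lambda^x-2Z\cdot\nu(Y)\,d\Lambda^y$. By continuity and symmetry it suffices to consider $X$ on the side $\varphi=\kappa/2$ with $Z\cdot\nu(X)>0$. Then the angle of $Y$ lies in $[-\kappa/2,\kappa/2-\pi]$, and $\kappa/2-\pi<0$. Thus $X$ and $Y$ enclose an angle of at least $2\pi-\kappa$, which gives the first bound. The second follows from $h(X)=|X|^\lambda$ and $h(Y)\le-c|Y|^\lambda$. ∎

We write $x\succeq y$ if $x_1-y_1\ge|x_2-y_2|$, and $x\succ y$ if the inequality is strict. Besides $\mathcal D_\kappa$ we shall use the perturbed triangles

$$
\mathcal T_\gamma:=\{x\in\mathbb R^2:\ \gamma(x_1)<x_2<M_0-|x_1|\}. \tag{3.2}
$$

Here $\gamma\ge0$ is supported in $(-M_0/4,M_0/4)$. It either has Lipschitz constant less than one, or is piecewise linear with Lipschitz constant one.

**Lemma 3.2.** *In $\mathcal T_\gamma$, and in $\mathcal D_\kappa$ with $\kappa\le3\pi/2$, the relation $x\succeq y$ implies $X^x_t\succeq X^y_t$ for all $t$.*

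*Proof.* The relation means that $Z\cdot(1,1)\ge0$ and $Z\cdot(1,-1)\ge0$. At the infimum of the times at which it fails we have $Z\ne0$, since otherwise the paths stay together. By symmetry we may assume that $Z$ is then a positive multiple of $(1,-1)$.

The quantity $Z\cdot(1,1)$ can decrease only when $Y$ is on the lower boundary or $X$ is on the upper boundary. In either case the Lipschitz bound forces both points to lie on one side of slope $-1$. They are not at vertices, so for a short time they receive the same push and $Z$ stays constant. This is a contradiction. ∎

### 3.2 Upper bounds for the separation probability

**Proposition 3.3.** *For every $\kappa\in(\pi,2\pi)$ there is $\alpha(\kappa)\in(0,1)$ such that*

$$
\mathbb P\big(\sup\nolimits_t|Z_t|>R\big)\lesssim(r/R)^{\alpha(\kappa)},\qquad x,y\in\mathcal D_\kappa\cap B_r,\quad r,R>0. \tag{3.3}
$$

*If $\kappa\le3\pi/2$, we can and do take $\alpha(\kappa):=\pi/\kappa$. In this case, moreover,*

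$$
\mathbb P\big(\sup\nolimits_t|Z_t|>R\big)\lesssim R^{-\lambda}\big(h(x)-h(y)\big),\qquad x\succeq y,\quad R\ge|x-y|. \tag{3.4}
$$

*Proof. Step 1.* Let $\kappa\le3\pi/2$. Then $|(1-\lambda)\varphi|\le\pi/4$, so by (3.1) the function $h$ is non-decreasing in the directions $(1,\pm1)$. If $x\succeq y$, we can move from $y$ to $x$ within $\overline{\mathcal D_\kappa}$, first in the direction $(1,1)$ and then in the direction $(1,-1)$. Hence $h(x)\ge h(y)$.

By Lemma 3.2, $h(X)-h(Y)$ is therefore a non-negative local martingale. The time $\inf\{t:|Z_t|>R\}$ is a time of growth, so by Lemma 3.1(ii) this local martingale is then at least $R^\lambda/C_0$. The maximal inequality gives (3.4). Comparing arbitrary $x,y\in B_r$ with the point $(4r,r)\succeq x,y$ gives (3.3).

*Step 2.* Let $\kappa>3\pi/2$ and $\vartheta:=\cos\kappa\in(0,1)$. Put

$$
t_0:=\inf\{t:|Z_t|>|Z_0|\},\qquad t_{k+1}:=\inf\big\{t>t_k:\ |Z_t|>2\min\nolimits_{[t_k,t]}|Z|\big\}.
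$$

Let $z_k:=|Z_{t_k}|$, with $z_k:=0$ if $t_k=\infty$. Every finite $t_k$ is a time of growth. By continuity, the $t_k$ can accumulate only at a time at which the paths meet. Thus $z_{k+1}\le2z_k$ and $\sup|Z|\le|Z_0|\vee2\sup_kz_k$. It suffices to find $\alpha\in(0,1)$ for which $(z_k^\alpha)$ is a supermartingale.

Condition on the past at $t_k$, and scale so that $z_k=1$. Then $|X_{t_k}|\le C_0$. Fix a large $C_1\ge8C_0$. Steering upwards and using Lemma 3.1(i), we see that with probability at least $c$ the process $|X|$ reaches $C_1$ while $|Z|$ stays in $[0.9,1.1]$. From then on, $|Z|$ does not increase until $|X|$ returns to $C_1/4$. Since $\log|X|$ is a local martingale, $|X|$ reaches $4^jC_1$ before this return with probability $1/(j+1)$.

When it does, we can steer the pair, within the annulus $\frac12<|X|/(4^jC_1)<2$, against one side until both points lie on it, and then against the other side in the same way. The first move makes $Z$ parallel to the first side. The second projects $Z$ onto the second side. So $|Z|$ is multiplied by at most $\vartheta$. By scaling, this has conditional probability at least $c$, uniformly in $j$.

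Let $J$ be the number of indices $1\le j\le n$ for which all of this happens. Then

$$
z_{k+1}\le3\vartheta^J\qquad\text{and}\qquad \mathbb EJ\ge c^2\sum_{j=1}^n\frac1{j+1}.
$$

Fix $n$ so large that $\zeta:=\log(3\vartheta^J)$ has mean at most $-1$. Since $|\zeta|$ is bounded by a constant, $\mathbb Ee^{\alpha\zeta}\le1$ for all small $\alpha>0$, uniformly in the configuration at time $t_k$. ∎

### 3.3 A lower bound

The exponent $\pi/\kappa$ cannot be improved. We need this in the following form, where

$$
U:=B\big((1,1),\tfrac18\big)\times B\big((-1,1),\tfrac18\big).
$$

**Proposition 3.4.** *Let $\kappa\le3\pi/2$. There are $r_0,c,C>0$ and $A\ge2$ with the following property. For all $x\succeq y$ in $\mathcal D_\kappa\cap B_{r_0}$, the probability that $(X,Y)$ enters $U$ before $X$ or $Y$ leaves $B_A$ is at least*

$$
c\big(h(x)-h(y)\big)-C|x-y|.
$$

*Proof. Step 1.* Let $\epsilon\le1/4$ be small and $r_0:=\epsilon/2$. Let $\tau$ be the first time at which $X$ or $Y$ leaves $B_1$. Put $Z^*:=\sup_{t\le\tau}|Z_t|$ and $N:=h(X)-h(Y)$. Up to time $\tau$, the process $N$ is a bounded martingale.

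The function $h$ is Lipschitz on $\{|x|\ge1/2\}$, so $N_\tau\lesssim Z^*$ on $\{Z^*\le\epsilon\}$. By (3.4),

$$
N_0=\mathbb EN_\tau\lesssim\mathbb E[Z^*\wedge\epsilon]+\mathbb P(Z^*>\epsilon)\lesssim|x-y|+\epsilon^{1-\lambda}N_0+\mathbb P(Z^*>\epsilon).
$$

For small $\epsilon$ the middle term can be absorbed. Hence $\mathbb P(Z^*>\epsilon)\ge cN_0-C|x-y|$.

*Step 2.* Consider the time $\inf\{t:|Z_t|>\epsilon\}$. Both points then lie within $C_0\epsilon$ of the origin, and $Z^{(1)}\ge\epsilon/\sqrt2$ because they are ordered. We steer with $\eta\ll\epsilon$.

First move up by $1$. By Lemma 3.1(i), this is a translation up to errors $O(\eta)$. Next move horizontally so that $X^{(1)}>\epsilon/4$ and $Y^{(1)}<-\epsilon/4$. Then move down by $1+(1+L^2)/L$. During this move $X^{(1)}$ stays positive and $Y^{(1)}$ stays negative, so each point is reflected at one side only. By Skorokhod's formula they arrive at $(\pm1,-L)+O(\epsilon)$. Finally move up by $1+L$.

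If $\epsilon$ was chosen small enough, the pair is now in $U$. It has stayed in a fixed ball, and the steering has probability bounded below. ∎

## 4 The Neumann problem in $\mathbb H^n_{p,\Theta,\theta}(\mathcal O)$

We now return to a non-convex Lipschitz polyhedron $\mathcal O\subset\mathbb R^d$. Let $\alpha$ be the minimum of $\alpha(\kappa)$ over its re-entrant edges. Thus $\alpha=\pi/\kappa$ if the largest dihedral angle $\kappa$ is at most $3\pi/2$. The counterexamples use the isotropic noise

$$
\sigma^k=\sqrt{1-\delta}\,e_k\quad(k\le d),\qquad\sigma^k=0\quad(k>d). \tag{4.1}
$$

The following theorem is the principal result of the paper.

**Theorem 4.1.** *Let $2<p<\infty$ and $\Theta,\theta\in\mathbb R$, and let $u$ denote the solution of (1.1) with $u(0)=0$.*

(i) Regularity. *Let $n\in\mathbb N_0$ and assume that*

$$
1<\Theta<1+\frac p2\qquad\text{and}\qquad p-\alpha<\theta<p. \tag{4.2}
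$$

*Then, for every $\delta\in(0,1)$, every predictable $\sigma$ with (1.2), and all $f,F,g\in\mathbb H^n_{p,\Theta,\theta}(\mathcal O)$,*

$$
\|u\|_{L_p(\Omega\times(0,T)\times\mathcal O)}+\|\nabla u\|_{\mathbb H^n_{p,\Theta,\theta}}\lesssim\|f\|_{\mathbb H^n_{p,\Theta,\theta}}+\|F\|_{\mathbb H^n_{p,\Theta,\theta}}+\|g\|_{\mathbb H^n_{p,\Theta,\theta}}.
$$

*The constant depends on $\sigma$ only through $\delta$.*

(ii) Sharpness. *Assume that $\mathcal O$ has a re-entrant edge of angle $\kappa\le3\pi/2$ and that $\theta<p-\pi/\kappa$. Then, for the noise (4.1) with any sufficiently small $\delta>0$, there are bounded predictable $f,F,g$ such that $\|\nabla u\|_w=\infty$.*

**Remark 4.2.** (i) The unweighted case is $\Theta=\theta=2$, $n=0$. Part (i) then gives maximal regularity in $W^1_p(\mathcal O)$ for $2<p<2+\alpha$. If the largest angle $\kappa$ is at most $3\pi/2$, the threshold $2+\pi/\kappa$ is sharp. It equals $8/3$ for the L-shaped domain and for the Fichera corner. As $\kappa\downarrow\pi$ it tends to $3$, whereas the classical threshold $2/(1-\pi/\kappa)$ tends to infinity.

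(ii) Sharpness refers to the class of all noises that satisfy (1.2) for some $\delta$. For one fixed noise the range may be larger. We do not decide the endpoint $\theta=p-\pi/\kappa$, nor the best value of $\alpha(\kappa)$ for $\kappa>3\pi/2$.

(iii) The upper bounds in (4.2) make the data square integrable. We do not claim that they are necessary for a theory of more general solutions.

The proof of (i) has three parts. We first bound the gradient of solutions of the homogeneous equation. From this and an energy estimate we obtain two resolvent estimates, each of which gains one derivative. These are then summed over dyadic scales. Until the end of that proof we assume (4.2), and fix $\varepsilon\in(0,1)$ so small that (4.2) persists when $\Theta$ and $\theta$ are changed by at most $2\varepsilon$.

Let $u=S(\cdot,0)\xi$ with $\xi\in L_p(\Omega\times\mathcal O)$. For fixed $t\in(0,1]$ and $x\in\mathcal O$, and for $r\le\sqrt t/2$, put

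$$
\operatorname{osc}(r):=\sup\big\{\Phi(t',y,y'):\ t-r^2\le t'\le t,\ \ y,y'\in B(x,r)\cap\mathcal O\big\}.
$$

**Lemma 4.3.** *Let $0<s\le r\le\sqrt t/2$ and $0<b\le p$. Assume that*

$$
\mathbb E\sup_{v\le\tau_r}|X^y_v-X^{y'}_v|^p\lesssim r^p(s/r)^b,\qquad y,y'\in B(x,s)\cap\mathcal O,
$$

*where $\tau_r$ is the first time at which one of the two paths leaves $B(x,r/2)$. Then $\operatorname{osc}(s)\lesssim(s/r)^{b-\varepsilon}\operatorname{osc}(r)$.*

*Proof.* We may assume that $s/r$ is small. Put $l:=r(s/r)^{\varepsilon/p}$. Fix $t'\in[t-s^2,t]$ and $y,y'$ as above, and write $(X,Y)=(X^y,X^{y'})$. Let

$$
\tau:=\tau_r\wedge rl\wedge\inf\{v:\rho(X_v)\ge2l\}.
$$

By (2.2), $\mathbb P(\rho(X^z_v)\le2l)\lesssim l/\sqrt v$ for every starting point $z$. This is at most $1/2$ for $v=Cl^2$. The Markov property and the exit estimate in (2.2) therefore give

$$
\mathbb P\big(\rho(X_\tau)<2l\big)\lesssim e^{-cr/l}.
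$$

By (2.3), the process $\Phi(t'-v,X_v,Y_v)$, $0\le v\le2rl$, is a bounded submartingale. Approximate $\tau$ from above by stopping times with finitely many values. Fatou's lemma gives

$$
\Phi(t',y,y')\le\mathbb E\,\Phi^*(t'-\tau,X_\tau,Y_\tau),
$$

where $\Phi^*$ is the upper semicontinuous envelope of $\Phi$.

The integrand is always at most $\operatorname{osc}(r)$. If $\rho(X_\tau)\ge2l$, it is also at most $C(|X_\tau-Y_\tau|/l)^p\operatorname{osc}(r)$. This is trivial if $|X_\tau-Y_\tau|\ge l/2$. Otherwise it follows by integrating (A.2) along the segment between the two points. Hence

$$
\Phi(t',y,y')\lesssim\big[(r/l)^p(s/r)^b+e^{-cr/l}\big]\operatorname{osc}(r)\lesssim(s/r)^{b-\varepsilon}\operatorname{osc}(r).\qquad∎
$$

**Lemma 4.4.** *Let $0<r\le1$ and $H(x):=r^{-d}\int_{\mathcal O}e^{-|x-y|/r}\,\mathbb E|\xi(y)|^p\,dy$. With the truncated distances at scale $r$,*

$$
\mathbb E|\nabla u(r^2,\cdot)|^p\lesssim r^{-p}\,\hat\rho^{-\varepsilon}\,\hat\rho_\circ^{\,\alpha-p}\,\hat\rho_\bullet^{-\alpha}\,H\qquad\text{on }\mathcal O.
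$$

*Proof.* Let $t=r^2$, fix $x$, and let $s_0\le s_1\le s_2$ be the values of $r\hat\rho/2$, $r\hat\rho_\circ/2$, $r\hat\rho_\bullet/2$ at $x$. By (A.2), (2.2) and (2.3),

$$
\mathbb E|\nabla u(t,x)|^p\lesssim s_0^{-p}\operatorname{osc}(s_0),\qquad\operatorname{osc}(s_2)\lesssim H(x).
$$

It remains to show that

$$
\operatorname{osc}(s_0)\lesssim(s_0/s_1)^{p-\varepsilon}\operatorname{osc}(s_1),\qquad\operatorname{osc}(s_1)\lesssim(s_1/s_2)^{\alpha-\varepsilon}\operatorname{osc}(s_2).
$$

In each case we may assume that the ratio of the radii is small.

By [G1], paths that start in $B(x,s_0)$ stay in a convex subset of $\overline{\mathcal O}$ until they leave $B(x,s_1/2)$. There $(Y-X)\cdot\nu(X)\ge0$ whenever $X$ is on the boundary, and likewise for $Y$. So their distance does not increase, and Lemma 4.3 applies with $b=p$.

For the second bound we have $\rho_\circ(x)=2s_1$. By [G2], the domain coincides in $B(x,c_0s_2/2)$ with a wedge $\mathcal D_\kappa\times\mathbb R^{d-2}$. The component of $X-Y$ along the edge is constant. The other two components are those of a synchronous coupling in $\mathcal D_\kappa$ that starts in $B_{3s_1}$. By (3.3), the $p$-th moment required in Lemma 4.3 is at most

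$$
Cs_1^p+C\int_{s_1}^{s_2}R^{p-1}(s_1/R)^\alpha\,dR\lesssim s_2^p(s_1/s_2)^\alpha.
$$

Thus Lemma 4.3 applies with $b=\alpha$. ∎

For $0<r\le1$ we introduce the weights

$$
\psi_r:=(\rho_\circ\vee r)^{\theta-\Theta}(\rho\vee r)^{\Theta-2}\Big(\frac r{\rho\vee r}\Big)^\varepsilon,\qquad\chi_r:=\Big(\frac\rho r\wedge\frac r\rho\Big)^\varepsilon.
$$

They satisfy $|\nabla\psi_r|\lesssim\psi_r/r$, $\psi_r(x)\lesssim(1+|x-y|/r)^C\psi_r(y)$ and $\psi_{r/2}\sim\psi_r$. With the truncated distances at scale $r$,

$$
w\chi_r=\psi_r\,\hat\rho^{\,\Theta-2+\varepsilon}\hat\rho_\circ^{\,\theta-\Theta},\qquad w\,(r/\rho)^\varepsilon=\psi_r\,\hat\rho^{\,\Theta-2-\varepsilon}\hat\rho_\circ^{\,\theta-\Theta}. \tag{4.3}
$$

To compare two scales $r\le R$, put $q:=(\rho\vee R)/(\rho\vee r)$ and $q_\circ:=(\rho_\circ\vee R)/(\rho_\circ\vee r)$. Since $1\le q_\circ\le q\le R/r$,

$$
(q/q_\circ)^a\,q_\circ^b\le(R/r)^{\max\{a,b,0\}},\qquad a,b\in\mathbb R. \tag{4.4}
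$$

The choice $a=2-\Theta<1$, $b=2-\theta<1$ gives $\psi_r\le(R/r)\psi_R$.

Let $M$ be a sufficiently large constant, independent of $R\in(0,1]$. By the *equation at scale $R$* we mean (1.1) with zero initial value and the additional drift term $-MR^{-2}u$.

**Lemma 4.5.** *If $F=g=0$, the solution $u$ of the equation at scale $R$ satisfies $\|\nabla u\|_{w(R/\rho)^\varepsilon}\lesssim R\,\|f\|_{\psi_R}$.*

*Proof.* Let $t-s=r^2\le R^2$. Multiply the bound of Lemma 4.4 by $w(r/\rho)^\varepsilon$ and use (4.3). The functions $H$ and $\psi_r$ are essentially constant on balls of radius $r$. The remaining factor is

$$
\hat\rho^{\,\Theta-2-2\varepsilon}\,\hat\rho_\circ^{\,\theta-\Theta+\alpha-p}\,\hat\rho_\bullet^{-\alpha}.
$$

It satisfies the assumptions of Lemma 2.2, because $\Theta-2\varepsilon>1$, $\theta-2\varepsilon>p-\alpha$ and $\alpha\le1$. Moreover, $\int H\psi_r\,dx\lesssim\mathbb E\int|\xi|^p\psi_r\,dx$. Therefore

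$$
\mathbb E\int|\nabla S(t,s)\xi|^p\,w\,(R/\rho)^\varepsilon dx\lesssim r^{-p}(R/r)^{1+\varepsilon}\,\mathbb E\int|\xi|^p\psi_R\,dx. \tag{4.5}
$$

By (2.2) and (2.3), $S(t,s)$ is uniformly bounded on $L_p(\Omega\times\mathcal O,\psi_R)$ for $t-s\le R^2$. For $t-s>R^2$, iteration shows that (4.5) holds with the factor $R^{-p}e^{C(t-s)/R^2}$.

Duhamel's formula reads $u(t)=\int_0^te^{-M(t-s)/R^2}S(t,s)f(s)\,ds$. By the inequalities of Minkowski and Young, the norm of $f\mapsto\nabla u$ is at most a constant times

$$
\int_0^{R^2}v^{-1/2}\big(R/\sqrt v\big)^{(1+\varepsilon)/p}dv+\int_{R^2}^\infty R^{-1}e^{(C-M)v/R^2}dv\lesssim R.
$$

Here we used $1+\varepsilon<p$. ∎

**Lemma 4.6.** *The solution $u$ of the equation at scale $R$ satisfies $\|u\|_{\psi_R}\lesssim R\,\|G\|_{w\chi_R}$.*

*Proof. Step 1.* Put $V_r:=(w\chi_r/\psi_r)^{-2/(p-2)}$. By (4.3), $V_r=\hat\rho^{-a}\hat\rho_\circ^{\,a-b}$ with

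$$
a=\frac{2(\Theta-2+\varepsilon)}{p-2}<1,\qquad b=\frac{2(\theta-2+\varepsilon)}{p-2}<2.
$$

By (4.4), Lemma 2.2 and (2.2), we have $\int\mathsf p_{r^2}(x,y)V_R(y)\,dy\lesssim(R/r)^{\max\{a,b,0\}}$ for $r\le R$. By the semigroup property the integral is bounded for $r>R$. Integration in time gives $\|(R^{-2}-\frac12\Delta)^{-1}V_R\|_\infty\lesssim R^2$ for the Neumann Laplacian.

For $V\ge0$ and $\mu>0$ one has the form bound [SV96, Theorem 3.1]

$$
\int v^2V\,dx\le\big\|(\mu-\tfrac12\Delta)^{-1}V\big\|_\infty\int\big(\tfrac12|\nabla v|^2+\mu v^2\big)dx.
$$

Thus

$$
\int v^2V_R\,dx\lesssim R^2\int\big(|\nabla v|^2+R^{-2}v^2\big)dx,\qquad v\in H^1(\mathcal O). \tag{4.6}
$$

*Step 2.* Define $\phi$ by $\phi(0)=\phi'(0)=0$ and $\phi''(z)=(|z|\wedge N)^{p-2}$. Uniformly in $N$,

$$
z\phi'(z)\ge\phi(z),\qquad(\phi')^2\lesssim\phi\,\phi'',\qquad\phi''\lesssim\phi^{1-2/p}.
$$

Write $\psi=\psi_R$. By Itô's formula, the drift of $\int\phi(u)\psi\,dx$ is the integral of

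$$
-\big(\tfrac12\nabla u+F\big)\cdot\big(\phi''\psi\nabla u+\phi'\nabla\psi\big)+\phi'\psi\,\big(f-MR^{-2}u\big)+\tfrac12\phi''\psi\sum_k|\sigma^k\cdot\nabla u+g^k|^2.
$$

By (1.2) and Young's inequality, this is at most

$$
-\tfrac\delta4\phi''|\nabla u|^2\psi-(M-C)R^{-2}\phi\,\psi+C\phi''G^2\psi.
$$

Take $M\ge C+1$, put $v:=(\phi(u)\psi)^{1/2}$, and let $E:=\mathbb E\iint(|\nabla v|^2+R^{-2}v^2)\,dx\,dt$. This quantity is finite. Hölder's inequality and (4.6) give

$$
E\lesssim\mathbb E\iint\phi''(u)\,G^2\psi\lesssim\Big(\mathbb E\iint v^2V_R\Big)^{1-2/p}\|G\|_{w\chi_R}^2\lesssim(R^2E)^{1-2/p}\|G\|^2_{w\chi_R}.
$$

Hence $\mathbb E\iint\phi(u)\psi\le R^2E\lesssim R^p\|G\|^p_{w\chi_R}$. Now let $N\to\infty$. ∎

*Proof of Theorem 4.1(i).* Let $R_i:=2^{-i}$, and let $u_i$ solve the equation at scale $R_i$ with the data $f,F,g$. Multiplication by $e^{-Mt}$ turns (1.1) into the equation at scale one, so it suffices to estimate $u_0$. Since $\psi_1=1$, Lemma 4.6 bounds $u_0$ in $L_p$.

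Put $a_i:=\|G\|_{w\chi_{R_i}}$. Since $\sum_i\chi_{R_i}\lesssim1$, we have $\sum_ia_i^p\lesssim\|G\|_w^p$. Let $w_k$ be the restriction of $w$ to the layer $\{R_{k+1}<\rho\le R_k\}$, $k\ge0$. On this layer we use the decomposition

$$
u_0=u_k+\sum_{i<k}(u_i-u_{i+1}).
$$

Where $\rho\sim R_k$ we have $w\sim\psi_{R_k}\sim w\chi_{R_k}$. Cover the layer by balls of radius $R_k/8$ with bounded overlap. Lemma A.1(i) and Lemma 4.6 give

$$
\|\nabla u_k\|_{w_k}\lesssim R_k^{-1}\|u_k\|_{\psi_{R_k}}+a_k\lesssim a_k.
$$

The difference $u_i-u_{i+1}$ solves the equation at scale $R_i$ with $F=g=0$ and $f=3MR_i^{-2}u_{i+1}$. Lemmas 4.5 and 4.6 give, for $i<k$,

$$
\|\nabla(u_i-u_{i+1})\|_{w_k}\lesssim2^{-(k-i)\varepsilon/p}R_i^{-1}\|u_{i+1}\|_{\psi_{R_i}}\lesssim2^{-(k-i)\varepsilon/p}a_{i+1}.
$$

By Young's inequality for sequences,

$$
\|\nabla u_0\|_w^p=\sum_k\|\nabla u_0\|_{w_k}^p\lesssim\sum_ia_i^p\lesssim\|G\|_w^p.
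$$

This is the case $n=0$. In the interior, $D^ju$ solves the equation with the data $D^jf$, $D^jF$, $D^jg$. Applying Lemma A.1(i) on a Whitney covering, we obtain for $j\ge1$

$$
\|\rho^jD^{j+1}u\|_w\lesssim\|\rho^{j-1}D^ju\|_w+\|\rho^jD^j(f,F,g)\|_w.
$$

The general case follows by induction. ∎

We turn to the counterexample. It is built in a triangle $\mathcal T_\gamma$ from (3.2), with the noise (4.1) and the initial value $\xi(x)=x_1$. By Lemma 2.3(i), the solution $u=S(\cdot,0)\xi$ is bounded.

Let $Q=(x,y)$ and $P=(x^*,y^*)$ be pairs of points of $\mathcal T_\gamma$ with $x\succ y$ and $x^*\succ y^*$, and let $\mathcal G\subset\mathbb R^2$ be open. Denote by $\mathsf q(Q,P)$ the probability that, at some time before $X^x$ or $X^y$ leaves $\mathcal G$, both points lie in $\mathcal T_\gamma$ and satisfy $X^x\succ x^*$ and $y^*\succ X^y$.

**Lemma 4.7.** *We have $\inf_{0<s\le t}\Phi(s,P)>0$ for every $t>0$. Moreover, there are $\delta_0>0$ and $T_0<\infty$ such that*

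$$
\Phi(t,Q)\ge\tfrac12\,\mathsf q(Q,P)\inf_{t-T_0\le s\le t}\Phi(s,P),\qquad t>T_0,\quad\delta\le\delta_0. \tag{4.7}
$$

*The numbers $\mathsf q$, $\delta_0$ and $T_0$ depend only on $(\mathcal G,\mathcal G\cap\mathcal T_\gamma,P,Q)$. If this configuration is translated and dilated by a factor $a$, then $\mathsf q$ and $\delta_0$ are unchanged and $T_0$ becomes $a^2T_0$.*

*Proof.* The expectation of $u(s,x^*)-u(s,y^*)$ equals that of $\xi(X_s^{x^*})-\xi(X_s^{y^*})$. This variable is non-negative by Lemma 3.2. It equals $x_1^*-y_1^*$ if neither path touches the boundary before time $t$. This gives the first claim.

For (4.7), assume $\mathsf q>0$. The conditions that define $\mathsf q$ are open, and the paths are continuous. So there are deterministic times $s_1<\dots<s_J=:T_0$ such that, with probability at least $\frac34\mathsf q$, they hold at one of these times. Let $E_j$ be the event that $s_j$ is the first such time. It depends only on $\beta|_{[0,s_j]}$ and on the configuration in $\mathcal G$.

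Use the driver of Lemma 2.3(i). Let $X^{j}$ and $Y^{j}$ be the solutions of (2.1) started at time $s_j$ from $x^*$ and $y^*$. By Lemma 3.2,

$$
\xi(X^x_t)-\xi(X^y_t)\ge\sum_j1_{E_j}\big(\xi(X^j_t)-\xi(Y^j_t)\big),
$$

and all summands are non-negative. Given $W$, the two factors of a summand are independent. Therefore

$$
u(t,x)-u(t,y)\ge\sum_j\mathbb P(E_j\mid W)\,\big(u(t-s_j,x^*)-u(t-s_j,y^*)\big).
$$

Here the first factor depends on the increments of $W$ on $[t-s_j,t]$, and the second on those on $[0,t-s_j]$. Using $(\sum a_j)^p\ge\sum a_j^p$ for $a_j\ge0$, we get

$$
\Phi(t,Q)\ge\sum_j\mathbb E\big[\mathbb P(E_j\mid W)^p\big]\,\Phi(t-s_j,P).
$$

The driver is $\sqrt{1-\delta}\,\widehat W+\sqrt\delta\,\widetilde W$, where $\widehat W$ is the reversed Wiener process. By Mehler's formula, $\mathbb P(E_j\mid W)$ is the Ornstein–Uhlenbeck semigroup on Wiener space applied to $1_{E_j}$ and evaluated at $\widehat W$. Its time parameter tends to zero with $\delta$. The semigroup is strongly continuous on $L_p$, so $\mathbb E[\mathbb P(E_j\mid W)^p]\to\mathbb P(E_j)$ as $\delta\to0$. This proves (4.7). The last assertion follows from Brownian scaling. ∎

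*Proof of Theorem 4.1(ii). Step 1.* Let $\gamma$ be a tent function with slopes $\pm L$, where $\kappa=\pi+2\arctan L$. We move the origin to its apex. We choose the tent so wide that $\mathcal T_\gamma$ coincides with $\mathcal D_\kappa$ in the ball $B_A$ of Proposition 3.4. For $K\ge8$ put

$$
P_n:=K^{-n}\big((\tfrac12,1),(-\tfrac12,1)\big),\qquad n\ge0.
$$

Every $(x',y')\in U$ satisfies $x'\succ(\frac12,1)$ and $(-\frac12,1)\succ y'$. With $\mathcal G=B_A$ and large $K$, Proposition 3.4 thus gives $\mathsf q(P_1,P_0)\ge cK^{-\lambda}-CK^{-1}$. Since $\theta-p<-\lambda$ and $\lambda<1$, we can fix $K$ such that $\frac12\mathsf q(P_1,P_0)\ge K^{\theta-p}$. Take $\delta_0$ and $T_0$ from Lemma 4.7, and let $\delta\le\delta_0$.

Fix $t>0$ and put $\tau_n:=T_0\sum_{j\ge n}K^{-2j}$. For all $n$ with $\tau_n<t$, the numbers $I_n:=\inf_{[t-\tau_n,t]}\Phi(\cdot,P_n)$ are positive and satisfy $I_{n+1}\ge K^{\theta-p}I_n$. Hence $\Phi(t,P_n)\ge c(t)K^{n(\theta-p)}$ for large $n$.

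The balls $D_n:=K^{-n}B((0,1),\frac34)$ are disjoint, and $D_n$ contains both points of $P_n$. By Morrey's inequality,

$$
\mathbb E\int_{D_n}|\nabla u(t)|^p|x|^{\theta-2}dx\gtrsim K^{n(p-\theta)}\Phi(t,P_n)\ge c(t). \tag{4.8}
$$

So the sum over $n$ diverges for every $t>0$.

*Step 2.* Choose coordinates $x=(x',x'')\in\mathbb R^2\times\mathbb R^{d-2}$ around an interior point of the given edge, in which $\mathcal O$ is locally $\mathcal D_\kappa\times\mathbb R^{d-2}$. The noise (4.1) keeps its form after a rotation of $(W^1,\dots,W^d)$. Let $\zeta(x)=\zeta_1(|x'|)\zeta_2(x'')$ be a smooth cut-off with small support that equals one near the origin. Then $\partial_\nu\zeta=0$. Consequently, $t\,\zeta(x)\,u(t,x')$ is the variational solution of (1.1) with zero initial value and the bounded data

$$
f=\zeta u+\tfrac t2u\Delta\zeta,\qquad F=-tu\nabla\zeta,\qquad g^k=-tu\,\sigma^k\cdot\nabla\zeta.
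$$

Near the origin, $w\sim|x'|^{\theta-2}$ for $x'\in\bigcup_nD_n$. The claim follows from (4.8). ∎

## 5 The Neumann problem on Lipschitz domains

A single corner leaves the range $2<p<2+\alpha$. We now place corners along a Cantor set of dimension close to one, and find that this range disappears.

**Theorem 5.1.** *Let $p>2$ and $0<L<1$. There is a compactly supported function $\gamma$ with Lipschitz constant $L$ such that the following holds for all sufficiently small $\delta>0$. The solution of*

$$
du=\tfrac12\Delta u\,dt+\sqrt{1-\delta}\;\nabla u\cdot dW\ \text{ on }\mathcal T_\gamma,\qquad\partial_\nu u=0\ \text{ on }\partial\mathcal T_\gamma,\qquad u(0,x)=x_1,
$$

*where $W$ is a planar Wiener process, is bounded and satisfies*

$$
\mathbb E\int_{\mathcal T_\gamma}|\nabla u(t,x)|^p\,dx=\infty\qquad\text{for every }t>0.
$$

**Remark 5.2.** (i) The process $tu$ solves (1.1) with zero initial value, $F=g=0$ and bounded $f$. So maximal regularity in $W^1_p$ fails. The cylinders $\mathcal T_\gamma\times(0,1)^{d-2}$ give the same conclusion in every dimension.

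(ii) Without the noise, $\nabla u(t)$ belongs to $L_3$ on every Lipschitz domain, by [FMM98, Zan00].

*Proof of Theorem 5.1. Step 1.* We construct the domain. Apply Proposition 3.4 with $\kappa=\pi+2\arctan L$, and fix an integer $m\ge16A$. We choose a small $s<r_0/2$ and a large $N\in\mathbb N$ below.

The *cell* of generation $0$ is $[0,m]$. To it we attach

* the tent $L(m/8-|x_1-m/4|)_+$, with apex $a=(m/4,Lm/8)$;
* the $m$ pairs $((i,m),(i-1,m))$, $i=1,\dots,m$;
* the region $\mathcal G:=\big((0,m)\times(-\infty,2m)\big)\cup\big((-2,m+2)\times(m/2,2m)\big)$;
* $N$ *children*, obtained by dividing $[3m/4-s,\,3m/4+s]$ into equal intervals.

Each child is a cell of the next generation. It carries a copy of these objects, translated along the axis and reduced by the factor $K:=mN/(2s)$. Let $\gamma$ be the sum of the tents of all generations, and let $M_0=20m$. The tents have disjoint supports, so $\gamma$ has Lipschitz constant $L$.

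The part of the region of a cell that is not above the cell contains no boundary points. Indeed, it lies above siblings of the cell or above flat ground. So all cells have the same configuration in the sense of Lemma 4.7, up to translation and dilation.

*Step 2.* We claim that there is $c_*>0$, independent of $N$ for large $N$, such that

$$
\sum_Q\mathsf q(Q,P)\ge c_* \tag{5.1}
$$

for every pair $P$ of a cell, where $Q$ runs through the pairs of its children. It suffices to consider generation $0$.

The pairs $Q$ are the consecutive links of an ordered horizontal chain of length $2s$ at height $2s/N$. Start reflected Brownian motions with the same driver from all points of the chain, and steer up by $m$. Below the paths we have $\gamma\le s/N$. So the vertical push is at most $\eta+s/N$, and the horizontal push is smaller. Next steer to the left by $m/2$, and down to the height $a_2+s$.

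If $\eta/s$ is small and $N$ is large, no further contact occurs. Each point then ends within $s/10$ of the corresponding point of the segment $a+[-s,s]\times\{s\}$. The chain is still ordered by Lemma 3.2. The probability of this steering does not depend on $N$.

In $B(a,A)$ the domain is $a+\mathcal D_\kappa$. Apply Proposition 3.4 to each link, and add the resulting bounds. The increments of $h$ telescope, and their sum is at least $c's^\lambda$. Since the chain is ordered, the lengths of its links add up to at most $4s$. Hence the conditional probabilities that the links enter $U+(a,a)$ add up to at least

$$
cc's^\lambda-4Cs.
$$

As $\lambda<1$, we can fix $s$, independently of $N$, so that this number is positive.

Finally, let $P=((i,m),(i-1,m))$. A pair in $U+(a,a)$ can be steered upwards and then horizontally, without contact and within $\mathcal G$, until its points are within $1/5$ of $(i+\frac12,m)$ and $(i-\frac32,m)$. They then satisfy the conditions in the definition of $\mathsf q(\cdot,P)$. The probability of this steering is bounded below in terms of $m$. This proves (5.1).

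*Step 3.* Fix $N$ so large that $K^{p-2}c_*/(2m)>1$. Choose $\delta_0$ and $T_0$ such that (4.7) holds for the finitely many couples $(Q,P)$ of Step 2, and let $\delta\le\delta_0$. Fix $t>0$ and put $\tau_n:=T_0\sum_{j\ge n}K^{-2j}$. For $\tau_n<t$ define

$$
I_n:=\sum_{P\text{ of generation }n}\ \inf_{[t-\tau_n,t]}\Phi(\cdot,P)>0.
$$

Apply (4.7) and (5.1) in each cell, and average over its $m$ pairs. This gives $I_{n+1}\ge\frac{c_*}{2m}I_n$.

The balls of radius $K^{-n}$ around the midpoints of the pairs of generation $n$ lie in $\mathcal T_\gamma$ and have bounded overlap. By Morrey's inequality,

$$
\mathbb E\int_{\mathcal T_\gamma}|\nabla u(t)|^p\,dx\gtrsim K^{n(p-2)}I_n,
$$

and the right-hand side tends to infinity as $n\to\infty$. ∎

## A Interior estimates

We derive the local estimates used above from the following result of Krylov [Kry99, Theorems 3.7 and 5.1]. Let $p\ge2$, $s\in\mathbb R$, and assume (1.2). Consider

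$$
dv=(\tfrac12\Delta v+f)\,dt+\sum_k(\sigma^k\cdot\nabla v+g^k)\,dW^k,\qquad v(0)=0,
$$

on $[0,1]\times\mathbb R^d$. Suppose that $f$ and $g$ are $p$-integrable on $\Omega\times(0,1)$ with values in the Bessel potential spaces $H^{s-1}_p$ and $H^s_p(\ell_2)$. Then there is a unique solution in $L_p(\Omega\times(0,1);H^{s+1}_p)$. Its norm in this space and its norm in $L_p(\Omega;C([0,1];H_p^{s-1}))$ are bounded by a constant times the norms of the data.

**Lemma A.1.** *Let $p\ge2$, $0<l\le1$ and $B(x,2l)\subset\mathcal O$.*

(i) *Let $0\le\mu\lesssim l^{-2}$. Suppose that $u(0)=0$ and that $u$ solves the equation in (1.1), with the additional drift $-\mu u$, in the sense of distributions on $B(x,2l)$. Then*

$$
\|\nabla u\|_{1_{B(x,l)}}\lesssim l^{-1}\|u\|_{1_{B(x,2l)}}+\|G\|_{1_{B(x,2l)}}.
$$

(ii) *If $u=S(\cdot,0)\xi$ and $t>l^2$, then $u(t)$ is smooth in $\mathcal O$, and*

$$
\mathbb E|\nabla u(t,x)|^p\lesssim l^{-p-d-2}\int_{t-l^2}^t\int_{B(x,l/2)}\mathbb E|u|^p\,dy\,dt', \tag{A.1}
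$$

$$
\mathbb E|\nabla u(t,x)|^p\lesssim l^{-p}\sup\big\{\Phi(t',y,y'):\ t-l^2\le t'\le t,\ \ y,y'\in B(x,l)\big\}. \tag{A.2}
$$

*Proof.* By scaling let $l=1$. If $\zeta$ is a smooth space-time cut-off, then $\zeta u$ solves an equation on $\mathbb R^d$. The additional free terms are

$$
u\big(\partial_t\zeta+\tfrac12\Delta\zeta-\mu\zeta\big)-\operatorname{div}(u\nabla\zeta)\qquad\text{and}\qquad-u\,\sigma^k\cdot\nabla\zeta.
$$

The quoted result, with uniqueness for $s=-1$ and existence for $s=0$, gives (i) after summation over unit time intervals.

If $G=0$, every further application gains one derivative on a smaller cylinder. Together with Sobolev's embedding, this gives the smoothness and (A.1). The argument uses only the equation in the cylinder.

For (A.2), put $u_z:=u(\cdot,\cdot+z)-u$ for $|z|<1/2$. This is a local solution of the homogeneous equation. Take $\eta\in C_0^\infty(B_{1/2})$ with $\int\eta=1$. Then

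$$
\nabla u(t,x)=-\int u_z(t,x)\nabla\eta(z)\,dz-\int\nabla u_z(t,x)\,\eta(z)\,dz.
$$

The $p$-th moment of the first term is bounded by a constant times the supremum in (A.2). For the second term, apply (A.1) to $u_z$. ∎
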